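\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{The Constant Term of Channel Coding at Low Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the capacity $C$ of a channel is small, the largest size $M^*$ of a code with length $n$ and a given error probability is governed by $\kappa=nC$. For the binary symmetric channel (BSC), Fereydounian, Hassani, Jamali, and Mahdavifar determined $\log M^*$ to within $\cO(\log\log\kappa)$ when $\kappa=o(n^{2/3})$. For a fixed BSC or additive white Gaussian noise (AWGN) channel, the best known upper and lower bounds differ by a constant. We determine $\log M^*$ to within $o(1)$ as $\kappa\to\infty$. The result holds for the BSC whenever $C\to0$, for all very noisy binary memoryless symmetric channels, and for the AWGN channel at every bounded signal-to-noise ratio, fixed or vanishing. In each case random coding is optimal to this precision. For the BSC and the AWGN channel, $M^*$ is asymptotic to $e^{-\gamma}$ times the classical packing bound, where $\gamma$ is Euler's constant. The converse rests on a lower bound for the overlap of rare events. That bound also shows that many equal caps of total measure $\lambda$ cover at most $1-e^{-\lambda}+o(1)$ of a high-dimensional sphere.
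\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M^*(n,p_e)$ be the largest number of messages that $n$ uses of a channel can carry with average error probability at most $p_e$. For a fixed BSC or AWGN channel with capacity $C$ and dispersion $V$, it is known \cite{PPV10,TT15} that
\begin{equation}\label{eq:normal}
\ln M^*(n,p_e)=nC-\sqrt{nV}\,Q^{-1}(p_e)+\tfrac12\ln n+\cO(1),
\end{equation}
where $Q$ is the standard normal tail. Fereydounian, Hassani, Jamali, and Mahdavifar \cite{FHJM} observed that \eqref{eq:normal} loses its accuracy as $C\to0$, and that the relevant large parameter is then $\kappa=nC$. Their expansion for the BSC \cite[Theorem~2]{FHJM} has remainder $\cO(\log\log\kappa)$ and requires $\kappa=o(n^{2/3})$. Their bounds for the AWGN channel \cite[Theorem~3]{FHJM} are about $\frac12\log\kappa$ apart. In this paper we replace both results by expansions whose remainder tends to zero.

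\subsection{Problem Motivation}

One nat of uncertainty in $\ln M^*$ corresponds to about $1/C$ channel uses. The constant term therefore accounts for more and more transmissions as the capacity falls, and it is visible for the messages of a few tens of bits considered in \cite{FHJM}.

The constant term also decides a structural question. Packing converses describe an ideal code whose decoding balls or cones tile the output space. Random codes fall short of this ideal by a constant factor in $M$, because their balls overlap. A sharper evaluation of either bound cannot close the gap. One must construct codes with less overlap than random codes, or prove that none exist.

\subsection{Related Work}

For a fixed discrete channel, Moulin \cite{Moulin} bounded the $\cO(1)$ term in \eqref{eq:normal} from both sides, with a separate treatment of the BSC. For the AWGN channel, Yavas, Kostina, and Effros \cite{YKE} expanded the random coding bound of Shannon \cite{Shannon} and the converse of Vazquez-Vilar \cite{VV}. This identified the coefficient of $Q^{-1}(p_e)^2$, which they call the channel skewness. Both works leave a gap in the constant. For equal-energy codes, the minimax form of the meta-converse coincides with Shannon's cone-packing bound \cite{Pol13}. Zlatanov \cite{Zlatanov} recently showed that the gap between this bound and the exact performance of random spherical codes tends to $\gamma$ nats when first the signal-to-noise ratio (SNR) and then $n$ tend to infinity. That work does not decide where the best code lies in the gap.

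The AWGN channel with finite energy and unlimited blocklength was studied in \cite{PPV11}. Mulgund \cite{Mul1} solved it exactly by proving the weak simplex conjecture. He then showed that the regular simplex stochastically maximizes the maximum of $M$ jointly Gaussian standard variables \cite{Mul2}. The resulting converse depends only on the total energy $n\eta$, where $\eta$ is the SNR. It can be used in place of ours when $n\eta^2\to0$. In general, however, its leading term $n\eta/2$ exceeds $nC$ by an amount of order $n\eta^2$.

The unavoidable overlap of equal balls was studied by Erd\H{o}s, Few, and Rogers \cite{EFR}. They showed that in high dimension an arrangement of density one covers at most about $0.92$ of space, whereas a random arrangement covers $1-1/e$. Hoehner and Kur \cite{HK} proved that $1-1/e$ is asymptotically optimal for $M$ caps on the sphere in $\mathbb R^n$, provided that the caps come in antipodal pairs and $\ln M=o(\sqrt n)$. They asked whether these two restrictions can be removed.

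\subsection{Our Contributions}

For the BSC with $C\to0$ and $\kappa\to\infty$, at arbitrary relative speeds, we prove
\begin{equation}\label{eq:main}
\ln M^*(n,p_e)=\kappa-\sqrt{nV}\,Q^{-1}(p_e)+\tfrac12\ln(4\pi\kappa)+\tfrac12Q^{-1}(p_e)^2-\gamma+o(1).
\end{equation}
The same formula holds for every very noisy binary memoryless symmetric (BMS) channel (Theorem~\ref{thm:bms}). For the AWGN channel we obtain the constant term at all bounded SNRs (Theorem~\ref{thm:awgn}). To our knowledge it was not known at any fixed SNR. We also remove both restrictions from the theorem of Hoehner and Kur (Theorem~\ref{thm:caps}).

The new part is the converse. Achievability follows from the exact error probability of a random code, an approach that goes back to \cite{Shannon}. Two tools in the converse are also borrowed. One is the slicing of the decoding integral into level sets, which Balitskiy, Karasev, and Tsigler \cite{BKT} used for the simplex problem. The other is the Gaussian interpolation of Plackett and Slepian \cite{Plackett,Slepian}.

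\subsection{Content Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:limits} states the coding theorems. Section~\ref{sec:overlap} describes the overlap bound behind them. Section~\ref{sec:num} gives a numerical comparison, and Section~\ref{sec:con} lists open questions. The appendices contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite-Length Analysis}

Information is measured in nats, whereas \cite{FHJM} uses bits. We fix $p_e\in(0,1)$ and put $z=Q^{-1}(p_e)$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\gamma=0.5772\ldots$ is Euler's constant. We write $a\sim b$ for $a/b\to1$, and use $o_P$ and $\cO_P$ for orders in probability.

We write the $n$-letter channel as
\begin{equation}\label{eq:score}
W^n(dy\mid x)=B\,e^{s_x(y)}\mu(dy),
\end{equation}
where $\mu$ is a probability measure, $B>0$ is a constant, and $s_x(y)\in[-\infty,\infty)$ is called the \emph{score} of $x$. Maximum-likelihood decoding of the code $x_1,\dots,x_M$ succeeds with probability
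\begin{equation}\label{eq:Pc}
P_c=\frac BM\int\max_ie^{s_{x_i}}\,d\mu=\frac BM\int_{-\infty}^{\infty}e^u\,\mu\Big\{\max_is_{x_i}>u\Big\}\,du.
\end{equation}
The best value of $P_c$ is nonincreasing in $M$, since the worst codeword can be deleted.

\subsection{Channel Models}

For a BMS channel with inputs $\pm1$, the posterior mean of a uniform input is a sufficient statistic. Taking it as the output gives
\[
W(dy\mid x)=(1+xy)\,\nu(dy),
\]
where $\nu$ is a symmetric probability measure on $[-1,1]$. Then $C$ and $V$ are the mean and variance of $\ln(1+Y)$ under $W(\cdot\mid1)$. We put $m_k=\int|y|^k\,\nu(dy)$.

The channel AWGN($\eta$) has output $Y=x+Z$, where $Z$ is standard Gaussian in $\mathbb R^n$. Every codeword must satisfy $\|x\|^2\le n\eta$. Here $C=\frac12\ln(1+\eta)$ and $V=\eta(2+\eta)/(2(1+\eta)^2)$. For $U$ uniform on the unit sphere of $\mathbb R^n$, let $\Omega(\tau)=\Pr\{U_1>\tau\}$ denote the measure of a cap.

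\section{Fundamental Limits}\label{sec:limits}

\subsection{The Low-Capacity Regime}

A channel can have small capacity because every output is weakly informative, or because informative outputs are rare. For a BMS channel with $C>0$, the ratio
\[
\theta=m_3/m_2
\]
separates the two cases. It equals $|1-2\delta|$ for BSC($\delta$), is of order $\sqrt\eta$ for the binary-input AWGN channel at small SNR $\eta$, and equals $1$ for the binary erasure channel (BEC). We call a sequence of BMS channels \emph{very noisy} if $\theta\to0$. This implies $C\to0$, and for the BSC the two conditions are equivalent.

All limits below are taken along arbitrary sequences of channels and blocklengths that satisfy the stated hypotheses. The remainders are therefore uniform. For instance, the remainder in Theorem~\ref{thm:bms} is below any given $\varepsilon$ once $\theta$ and $1/\kappa$ are below a bound that depends only on $\varepsilon$ and $p_e$.

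\subsection{The Binary Symmetric Channel and Other BMS Channels}

\begin{theorem}[Constant Term for Very Noisy BMS Channels]\label{thm:bms}
For BMS channels with $\theta\to0$ and $\kappa=nC\to\infty$,
\[
\ln M^*(n,p_e)=\kappa-z\sqrt{nV}+\tfrac12\ln(4\pi\kappa)+\tfrac12z^2-\gamma+o(1).
\]
In particular, this holds for BSC($\delta$) whenever $\delta\to\frac12$ and $\kappa\to\infty$. Codes with independent uniform entries attain the expansion.
\end{theorem}

The proof is in Appendix~\ref{app:bms}. For the BSC, $V=\delta(1-\delta)\ln^2\frac{1-\delta}{\delta}$, so that
\[
\sqrt{nV}=2\sqrt{2\kappa\delta(1-\delta)}+\cO(\kappa^{3/2}/n).
\]
Hence Theorem~\ref{thm:bms} recovers \cite[Theorem~2]{FHJM} for $\kappa=o(n^{2/3})$ and identifies the limit of its remainder. The sphere-packing converse gives the same expansion without $-\gamma$, so it overestimates $\log_2M^*$ by about $0.83$ bits.

\begin{remark}
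The hypothesis $\theta\to0$ cannot be weakened to $C\to0$. On the BEC we have $P_c\le\E\min\{1,2^N/M\}$, where $N$ is the number of unerased symbols. The Berry--Esseen theorem then gives $\ln M^*\le\kappa-z\sqrt{nV}+\cO(1)$, with no logarithmic term.
\end{remark}

\subsection{The Additive White Gaussian Noise Channel}

Let $\Theta$ be the angle between $x$ and $x+Z$ when $\|x\|^2=n\eta$. Define $\tau$ by
\begin{equation}\label{eq:tau}
\Pr\{\cos\Theta\le\tau\}=p_e.
\end{equation}
Shannon's cone-packing bound \cite{Shannon} states that equal-energy codes have $M\le1/\Omega(\tau)$.

\begin{theorem}[Constant Term for the AWGN Channel]\label{thm:awgn}
Fix $\eta_0<\infty$. For AWGN($\eta$) with $\eta\le\eta_0$ and $\kappa=nC\to\infty$, we have $M^*(n,p_e)\sim e^{-\gamma}/\Omega(\tau)$. Explicitly,
\begin{equation}\label{eq:awgn}
\ln M^*(n,p_e)=\kappa-z\sqrt{nV}+\frac12\ln\frac{2\pi n\eta}{(1+\eta)^2}+S(\eta)z^2+\frac{\eta(9+5\eta)}{6(1+\eta)(2+\eta)}-\gamma+o(1),
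\end{equation}
where
\[
S(\eta)=\frac{6+6\eta+4\eta^2+\eta^3}{6(1+\eta)^2(2+\eta)}.
\]
Independent uniform codewords on the sphere $\|x\|^2=n\eta$ attain the expansion.
\end{theorem}

The proof is in Appendix~\ref{app:awgn}. The coefficient $S(\eta)$ is the channel skewness of \cite{YKE}. When $\eta\to0$, formula \eqref{eq:awgn} reduces to \eqref{eq:main}. The two theorems therefore lead to the same formula for the optimal blocklength at low capacity.

\begin{corollary}\label{cor:n}
Let $n^*$ be the least blocklength at which $k$ bits can be sent with error probability at most $p_e$, and put $L=k\ln2$. Suppose $k\to\infty$. For BMS channels with $\theta\to0$, and for AWGN channels with $\eta\to0$,
\begin{equation}\label{eq:nstar}
n^*=\frac1C\Big(L+z\sqrt{LV/C}-\tfrac12\ln(4\pi L)+\tfrac12z^2+\gamma+o(1)\Big).
\end{equation}
\end{corollary}

The proof is in Appendix~\ref{app:cor}.

\section{The Analysis of Overlaps}\label{sec:overlap}

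By \eqref{eq:Pc}, a converse follows from an upper bound on the measure of the union of the events $\{s_{x_i}>u\}$. Suppose their measures add up to $\lambda$. The classical converses amount to the bound $\min\{1,\lambda\}$, while independent rare events give about $1-e^{-\lambda}$. We show that no code does asymptotically better than independent events. On the sphere, the statement reads as follows.

\begin{theorem}[Optimality of Random Partial Coverings]\label{thm:caps}
Consider any $M$ caps on the unit sphere of $\mathbb R^n$, each of normalized measure $p$. If $n\to\infty$ and $p\to0$, then their union has measure at most $1-e^{-Mp}+o(1)$.
\end{theorem}

The proof is in Appendix~\ref{app:caps}. Independent uniform centers cover $1-(1-p)^M$ on average, so the bound is sharp.

The idea is to reveal almost all of the random point. We leave enough randomness that each event is still unlikely, but so little that only boundedly many events are still plausible. These few events are close to Gaussian half-spaces, and we prove that rare Gaussian half-spaces leave mass at least $e^{-\Lambda}-o(1)$ uncovered, whatever their correlations. Here $\Lambda$ is their total conditional probability. It fluctuates in a way that depends on the code, but convexity gives $\E e^{-\Lambda}\ge e^{-\lambda}$. The Gaussian approximation is applied to only boundedly many events at a time, which is why $M$ is unrestricted.

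\section{Numerical Analysis of Fundamental Limits}\label{sec:num}

Table~\ref{tab} evaluates \eqref{eq:nstar}, without its remainder, in the setting of \cite[Figure~2]{FHJM}. In each row the value lies between the two nonasymptotic bounds. This is only an illustration, since the remainder is not negligible at $k=40$. For example, solving \eqref{eq:main} for $n$ at $\delta=0.445$ gives about $7300$ instead of $7481$.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$\delta$ & lower bound & upper bound & prediction of \cite{FHJM} & formula \eqref{eq:nstar}\\
\hline
0.340 & 846 & 868 & 792 & 862\\
0.380 & 1518 & 1561 & 1443 & 1552\\
0.420 & 3433 & 3539 & 3287 & 3523\\
0.445 & 7274 & 7507 & 6994 & 7481\\
\hline
\end{tabular}
\caption{The blocklength $n^*$ for BSC($\delta$) with $k=40$ and $p_e=0.01$. The three middle columns are taken from \cite{FHJM}.}\label{tab}
\end{table}

\section{Conclusion and Future Work}\label{sec:con}

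For very noisy BMS channels and for the AWGN channel, we determined $M^*(n,p_e)$ up to a factor $1+o(1)$, and random codes attain it. Our argument gives no explicit rate for the remainder. It also needs the last part of the output to act on the scores like Gaussian noise. This fails for the BEC and for a BSC with fixed $\delta$, and we do not know the constant term in those cases. It would also be interesting to treat the maximal error probability and the regime $p_e\to0$.

\begin{thebibliography}{99}

\bibitem{FHJM} M.~Fereydounian, H.~Hassani, M.~V. Jamali, and H.~Mahdavifar, ``Channel coding at low capacity,'' arXiv:1811.04322.

\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.

\bibitem{TT15} V.~Y.~F. Tan and M.~Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.

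\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{YKE} R.~C. Yavas, V.~Kostina, and M.~Effros, ``Third-order analysis of channel coding in the small-to-moderate deviations regime,'' arXiv:2203.01418.

\bibitem{Shannon} C.~E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, 1959.

\bibitem{VV} G.~Vazquez-Vilar, ``Error probability bounds for Gaussian channels under maximal and average power constraints,'' arXiv:1907.03163.

\bibitem{Pol13} Y.~Polyanskiy, ``Saddle point in the minimax converse for channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.

\bibitem{Zlatanov} N.~Zlatanov, ``Random spherical codes at high SNR: Error transitions, fixed-error data rates, and converse gaps,'' arXiv:2607.14768.

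\bibitem{PPV11} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Minimum energy to send $k$ bits through the Gaussian channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{Mul1} A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087.

\bibitem{Mul2} A.~Mulgund, ``Stochastic domination of Gaussian maxima by the regular simplex,'' arXiv:2609.28452.

\bibitem{EFR} P.~Erd\H{o}s, L.~Few, and C.~A. Rogers, ``The amount of overlapping in partial coverings of space by equal spheres,'' \emph{Mathematika}, vol.~11, no.~2, 1964.

\bibitem{HK} S.~Hoehner and G.~Kur, ``On the optimality of random partial sphere coverings in high dimensions,'' arXiv:2501.10607.

\bibitem{BKT} A.~Balitskiy, R.~Karasev, and A.~Tsigler, ``Optimality of codes with respect to error probability in Gaussian noise,'' preprint, 2017.

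\bibitem{Plackett} R.~L. Plackett, ``A reduction formula for normal multivariate integrals,'' \emph{Biometrika}, vol.~41, 1954.

\bibitem{Slepian} D.~Slepian, ``The one-sided barrier problem for Gaussian noise,'' \emph{Bell Syst. Tech. J.}, vol.~41, no.~2, 1962.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\end{thebibliography}

\appendix

\section{General Lemmas}\label{app:general}

We use three standard results.
\begin{itemize}
\item \emph{Berry--Esseen} \cite[Section~XVI.5]{Feller}. Suppose a sum of independent variables has variance $v$, and their third absolute central moments add up to $t$. Then its distribution function is uniformly within $6t/v^{3/2}$ of the normal one with the same mean and variance.
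\item \emph{Plackett's identity} \cite{Plackett}. Let $G$ be a nondegenerate centered Gaussian vector with unit variances and correlations $\rho_{ij}$, and let $\phi_2(\cdot,\cdot;\rho)$ be the standard bivariate normal density. Then
\[
\frac{\partial}{\partial\rho_{ij}}\Pr\{G_l\le t_l\ \forall l\}=\phi_2(t_i,t_j;\rho_{ij})\,\Pr\{G_l\le t_l\ \forall l\ne i,j\mid G_i=t_i,\,G_j=t_j\}.
\]
\item \emph{Gaussian concentration} \cite{BLM}. A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. It deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$.
\end{itemize}

For equal thresholds, the first lemma also follows from \cite{Mul2}. We need unequal thresholds and give a direct proof.

\begin{lemma}\label{lem:gauss}
There is a function $\omega$, with $\omega(t)\to0$ as $t\to\infty$, for which the following holds. For every finite centered Gaussian vector $G$ with unit variances and all thresholds $t_i\ge t\ge2$,
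\[
\Pr\{G_i\le t_i\ \forall i\}\ge\exp\Big(-\sum_iQ(t_i)\Big)-\omega(t).
\]
\end{lemma}

\begin{proof}
Put $p_i=Q(t_i)$ and $\lambda=\sum_ip_i$. Let $N$ be a standard Gaussian vector independent of $G$. Define $G^\alpha=\sqrt\alpha\,G+\sqrt{1-\alpha}\,N$ and $F(\alpha)=\Pr\{G_i^\alpha\le t_i\ \forall i\}$. The function $F$ is continuous on $[0,1]$. For $\alpha<1$, Plackett's identity gives
\[
F'(\alpha)\ge-\sum_{i<j:\ \rho_{ij}<0}|\rho_{ij}|\,\phi_2(t_i,t_j;\alpha\rho_{ij}).
\]
Let $\rho<0$ and $\frac12\le\alpha<1$, and put $b=\alpha|\rho|/(1-\alpha^2\rho^2)$. Since $\phi(x)/x\le2Q(x)$ for $x\ge1$,
\[
|\rho|\,\phi_2(t_i,t_j;\alpha\rho)\le2b\,e^{-bt_it_j}\phi(t_i)\phi(t_j)\le\frac2e\,\frac{\phi(t_i)\phi(t_j)}{t_it_j}\le3p_ip_j.
\]
With $\alpha_0=1-1/t$, we obtain $F(1)\ge F(\alpha_0)-3\lambda^2/(2t)$.

Given $G$, the coordinates of $G^{\alpha_0}$ are independent. Let $q_i=\Pr\{G_i^{\alpha_0}>t_i\mid G\}$, so that $\E q_i=p_i$. The bounds $0\le e^{-q}-(1-q)\le q^2/2$ and Jensen's inequality give
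\[
F(\alpha_0)=\E\prod_i(1-q_i)\ge\E e^{-\sum_iq_i}-\frac12\sum_i\E q_i^2\ge e^{-\lambda}-\frac12\sum_i\E q_i^2.
\]
Now $\E q_i^2$ is the probability that two standard normals with correlation $\alpha_0$ both exceed $t_i$. In that case their sum exceeds $2t_i$. Because $Q(x)e^{x^2/2}$ is decreasing,
\[
\E q_i^2\le Q\Big(t_i\big/\sqrt{1-1/(2t)}\Big)\le p_ie^{-t_i^2/(4t)}\le p_ie^{-t/4}.
\]
If $\lambda\le t^{1/4}$, it follows that $e^{-\lambda}-F(1)\le\frac32t^{-1/2}+\frac12t^{1/4}e^{-t/4}$. Otherwise $e^{-\lambda}-F(1)\le\exp(-t^{1/4})$. We take $\omega(t)$ to be the sum of these two bounds.
\end{proof}

\begin{lemma}\label{lem:local}
Consider a sequence of probability spaces, each with finitely many events $\cA_i$ of positive probability, and let $\lambda=\sum_i\Pr(\cA_i)$. Suppose that for every fixed $\sigma\ge4$ there are a $\sigma$-field $\cF$ and a representation $\cA_i=\{\Gamma_i>t_i\}$ by extended real random variables, with $t_i$ measurable with respect to $\cF$, such that the following hold.
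\begin{itemize}
\item[(G)] For each fixed $K$ there is a deterministic $\Delta_K=o(1)$ with this property. Almost surely, given $\cF$, the joint distribution function of any $K$ or fewer of the $\Gamma_i$ is uniformly within $\Delta_K$ of that of some centered Gaussian vector with unit variances.
\item[(R)] We have $\max_i\Pr\{t_i\notin[\sigma/2,2\sigma]\mid\cA_i\}\le\varepsilon(\sigma)+o(1)$, where $\varepsilon(\sigma)\to0$ as $\sigma\to\infty$.
\end{itemize}
Then $\Pr(\bigcup_i\cA_i)\le1-e^{-\lambda}+o(1)$.
\end{lemma}

\begin{proof}
The claim is trivial along subsequences with $\lambda\to\infty$, so we assume that $\lambda$ is bounded. Fix $\sigma$ and $K$. Let $\Lambda=\sum_i\Pr(\cA_i\mid\cF)$, and let $I=\{i:\sigma/2\le t_i\le2\sigma\}$, which is an $\cF$-measurable set. By (G), $\Pr(\cA_i\mid\cF)$ is within $\Delta_1$ of $Q(t_i)$.

If $|I|\le K$, then (G) and Lemma~\ref{lem:gauss} give
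\[
\Pr\Big(\bigcap_{i\in I}\cA_i^c\Bigm|\cF\Big)\ge e^{-\Lambda}-\omega(\sigma/2)-\Delta_K-K\Delta_1.
\]
If $|I|>K$, then $\Lambda\ge KQ(2\sigma)/2$ once $\Delta_1\le Q(2\sigma)/2$. In both cases, therefore, the left side is at least
\[
e^{-\Lambda}-\omega(\sigma/2)-e^{-KQ(2\sigma)/2}-o(1).
\]
We take expectations and use $\E e^{-\Lambda}\ge e^{-\lambda}$. The indices outside $I$ are handled by (R), which gives $\sum_i\Pr(\cA_i\cap\{i\notin I\})\le\lambda\varepsilon(\sigma)+o(1)$. Hence
\[
\Pr\Big(\bigcap_i\cA_i^c\Big)\ge e^{-\lambda}-\omega(\sigma/2)-e^{-KQ(2\sigma)/2}-\lambda\varepsilon(\sigma)-o(1).
\]
Pass to the limit along the sequence, then let $K\to\infty$, and finally let $\sigma\to\infty$.
\end{proof}

The next lemma converts an overlap bound into a coding theorem. Consider a sequence of channels \eqref{eq:score} with input sets $\cX$. Let $T_x=s_x(Y)$ with $Y$ drawn from $W^n(\cdot\mid x)$. For a random input $X$ with output $Y$, let $T=s_X(Y)$. For a fixed output $y$, let $\pi_u(y)=\Pr\{s_X(y)>u\}$.

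\begin{lemma}\label{lem:coding}
Let $M_0\to\infty$ and $\xi=B/M_0$. Assume the following.
\begin{itemize}
\item[(H1)] $\Pr\{T>0\}=1-p_e+o(\xi)$.
\item[(H2)] For each real $u$, $M_0\pi_u\to e^{-u}$ in $\mu$-probability. There are a constant $K_0$ and sets $\cG$ with $\mu(\cG)\to1$ and $\Pr\{Y\notin\cG\}=o(\xi)$, such that $M_0\pi_u\le K_0e^{-2u/3}$ on $\cG$ for all $u\ge0$.
\item[(H3)] For each fixed $R>0$ there is a partition $\cX=\cX_1\cup\cX_2$ such that:
\begin{itemize}
\item[(a)] $\Pr\{T_x>u\}\le\Pr\{T>u\}+o(\xi)$, uniformly in $x\in\cX_1$ and in $u$;
\item[(b)] $\Pr\{T_x>-R\}\le\Pr\{T>R+1\}+o(\xi)$, uniformly in $x\in\cX_2$;
\item[(c)] for fixed real $c,u$ and $M\sim e^cM_0$, uniformly over lists of at most $M$ points $x_i\in\cX_1$,
\[
\mu\Big\{\max_is_{x_i}>u\Big\}\le1-\exp(-e^{c-u})+o(1).
\]
\end{itemize}
\end{itemize}
Then $M^*(n,p_e)\sim e^{-\gamma}M_0$, and independent codewords distributed as $X$ attain this size.
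\end{lemma}

\begin{proof}
Let $\bar\pi(u)=M_0\int_\cG\pi_u\,d\mu$. By (H2), $\bar\pi(u)\to e^{-u}$ boundedly for $u\ge0$. For $R\ge0$ put $J(R)=B\,\E\int_\cG(e^{s_X}-e^R)^+d\mu$. Then
\[
J(R)=\xi\int_R^\infty e^u\bar\pi(u)\,du=\Pr\{T>R,\ Y\in\cG\}-\xi e^R\bar\pi(R).
\]
The second expression and (H1) give $J(0)=1-p_e-\xi(1+o(1))$. The first gives $J(0)-J(R)=\xi(R+o(1))$. Thus, for fixed $R$,
\begin{equation}\label{eq:J}
J(R)=1-p_e-\xi(R+1+o(1)),\qquad\Pr\{T>R\}=1-p_e-\xi(R+o(1)).
\end{equation}
We also need the function
\begin{equation}\label{eq:H}
H(t)=\int_{-\infty}^te^u\big(1-\exp(-e^{-u})\big)\,du=\frac{1-e^{-w}}w+\int_w^\infty\frac{e^{-x}}x\,dx,\qquad w=e^{-t}.
\end{equation}
The expansion of the exponential integral at $0$ shows that $H(t)-t\to1-\gamma$ as $t\to\infty$. Now fix $c$ and $R>0$, and let $M\sim e^cM_0$. Note that $B/M\sim\xi e^{-c}$.

\medskip\noindent\textbf{Achievability bound.} For a random code, \eqref{eq:Pc} gives
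\[
\E P_c\ge\frac BM\int_\cG\int_{-\infty}^\infty e^u\big(1-e^{-M\pi_u}\big)\,du\,d\mu.
\]
By dominated convergence, the range $u\le R$ contributes $\xi(H(R-c)+o(1))$. By (H2) and $1-e^{-x}\ge x-x^2/2$, the range $u>R$ contributes at least $J(R)-2\xi e^cK_0^2e^{-R/3}$. We insert \eqref{eq:J}, pass to the limit, and then let $R\to\infty$. This yields
\[
\E P_c\ge1-p_e-\xi(c+\gamma+o(1)).
\]

\noindent\textbf{Converse bound.} Take any code of size $M$ and write $s_i=s_{x_i}$. With an empty maximum read as $0$, we have pointwise
\[
\max_ie^{s_i}\le\min\Big\{e^R,\max_{x_i\in\cX_1}e^{s_i}\Big\}+e^{-R}+\sum_{x_i\in\cX_1}(e^{s_i}-e^R)^++\sum_{x_i\in\cX_2}e^{s_i}\one\{s_i>-R\}.
\]
Integrate this against $(B/M)\mu$. By (c) and dominated convergence, the first two terms contribute at most $\xi(H(R-c)+e^{-R-c}+o(1))$. For $x\in\cX_1$, (a) gives
\[
B\int(e^{s_x}-e^R)^+d\mu=\int_R^\infty e^{R-u}\Pr\{T_x>u\}\,du\le J(R)+o(\xi).
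\]
For $x\in\cX_2$, (b) gives
\[
B\int e^{s_x}\one\{s_x>-R\}\,d\mu=\Pr\{T_x>-R\}\le\Pr\{T>R+1\}+o(\xi).
\]
By \eqref{eq:J}, both right sides equal $1-p_e-\xi(R+1+o(1))$. Therefore
\[
P_c\le1-p_e+\xi\big(H(R-c)-R-1+e^{-R-c}+o(1)\big).
\]
Letting $R\to\infty$ as before gives $P_c\le1-p_e-\xi(c+\gamma+o(1))$, uniformly over codes.

\medskip
Thus size $M$ is eventually achievable if $c<-\gamma$. If $c>-\gamma$, then eventually neither $M$ nor any larger size is achievable.
\end{proof}

\section{Proofs for BMS Channels}\label{app:bms}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bms}}]
Uniformly for $y\in[-1,1]$,
\begin{gather*}
(1+y)\ln(1+y)=y+\tfrac12y^2+\cO(|y|^3),\qquad(1+y)\ln^2(1+y)=y^2+\cO(|y|^3),\\
(1+y)|\ln(1+y)|^3=\cO(|y|^3).
\end{gather*}
Also $m_2^2\le m_4\le m_3$. Hence every BMS channel satisfies, with absolute constants,
\begin{equation}\label{eq:mom}
C=\tfrac12m_2+\cO(m_3),\qquad V=m_2+\cO(m_3),\qquad\E\big|\ln(1+Y)-C\big|^3=\cO(m_3),
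\end{equation}
where $Y$ has law $W(\cdot\mid1)$. Since $m_3\ge m_2^{3/2}$, we have $m_2\le\theta^2\to0$. Put $v=nV$, so that $v\sim nm_2\sim2\kappa\to\infty$.

We apply Lemma~\ref{lem:coding} with $X$ uniform on $\{\pm1\}^n$ and
\[
\mu=\nu^n,\qquad\ln B=\kappa-z\sqrt v,\qquad s_x(y)=\sum_j\ln(1+x_jy_j)-\ln B,\qquad\xi=\frac{\phi(z)}{\sqrt v}.
\]
Then $\ln M_0=\ln(B/\xi)=\kappa-z\sqrt v+\frac12\ln(4\pi\kappa)+\frac12z^2+o(1)$. It remains to check the three hypotheses.

\medskip\noindent\emph{Hypothesis (H1).} The variable $T$ has mean $z\sqrt v$ and variance $v$. By \eqref{eq:mom}, its Berry--Esseen error is $\cO(\theta/\sqrt v)=o(\xi)$.

\medskip\noindent\emph{Hypothesis (H2).} Let $D_j=|Y_j|$. The vector $D$ has the same law under $\mu$ and under every input. Given $D$, the channel is a product of BSCs, and \eqref{eq:mom} applies to the $j$th one with $m_k$ replaced by $D_j^k$. Each of $\sum_jD_j^2$, $\sum_jD_j^3$, and $\E[T\mid D]$ has variance $\cO(nm_4)=\cO(\theta v)$. Define
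\[
\cG=\Big\{\Big|\sum_jD_j^k-nm_k\Big|\le v^{3/4}\text{ for }k=2,3\Big\}.
\]
By Chebyshev's inequality, $\cG^c$ has probability $\cO(\theta/\sqrt v)=o(\xi)$, and $\E[T\mid D]=(z+o_P(1))\sqrt v$.

Uniformly on $\cG$, the conditional variance of $T$ is $v(1+o(1))$ and its conditional Berry--Esseen error is $o(v^{-1/2})$. Consequently, on $\cG$,
\begin{equation}\label{eq:anti}
\Pr\{u<T\le t\mid D\}\le\frac{t-u+1}{\sqrt v}\qquad\text{for all }u<t,
\end{equation}
and for fixed $u<t$ the left side is $\xi(t-u+o_P(1))$. A change of measure gives
\begin{equation}\label{eq:change}
M_0\pi_u=\frac1\xi\,\E\big[e^{-T}\one\{T>u\}\bigm|D\big]=\frac1\xi\int_u^\infty e^{-t}\Pr\{u<T\le t\mid D\}\,dt.
\end{equation}
It follows that $M_0\pi_u\le2e^{-u}/\phi(z)$ on $\cG$ and that $M_0\pi_u\to e^{-u}$ in probability. The same computation without conditioning shows that
\begin{equation}\label{eq:tail}
M_0\,\mu\{s_x>u\}\to e^{-u},
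\end{equation}
where the left side does not depend on $x$.

\medskip\noindent\emph{Hypothesis (H3).} Take $\cX_2=\emptyset$. Every $T_x$ has the law of $T$, so (a) and (b) hold. In view of \eqref{eq:tail}, part (c) follows once Lemma~\ref{lem:local} applies to the events $\cA_i=\{s_{x_i}>u\}$ under $\mu$, for an arbitrary sequence of codes.

Fix $\sigma$ and let $\ell=\lceil\sigma^2/m_2\rceil$. Then $\ell m_2\to\sigma^2$, $\ell m_3\to0$, and $\ell/n\to0$. Let $\cF$ be generated by the first $n-\ell$ outputs. Write $s_{x_i}=s_i'+s_i''$, where $s_i''=\sum_{j>n-\ell}\ln(1+x_{ij}Y_j)$ and $s_i'$ collects the other terms. Then $\cA_i=\{\Gamma_i>t_i\}$ with
\[
\Gamma_i=\frac{s_i''+\sigma^2/2}\sigma,\qquad t_i=\frac{u-s_i'+\sigma^2/2}\sigma.
\]

We first check (G). The $\Gamma_i$ are independent of $\cF$. Over the last $\ell$ coordinates, $\sum_j|Y_j|^3\to0$ and $\sum_jY_j^2\to\sigma^2$ in probability. Expanding the logarithm gives
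\[
\Gamma_i=\frac1\sigma\sum_{j>n-\ell}x_{ij}Y_j+o_P(1),
\]
uniformly in the signs. Take any sequence of $K$-tuples of codewords. Along a subsequence, the covariance matrix of these $K$ linear forms converges to a matrix with unit diagonal. Since $\ell m_3\to0$, Lyapunov's central limit theorem gives convergence to the Gaussian law with that covariance. This law has continuous marginals, so the joint distribution functions converge uniformly, even if the limit is degenerate. A sequence of tuples violating (G) would have no such subsequence, so (G) holds.

We now check (R). Let $\mathcal B_i=\{|s_i''-\sigma^2/2|>\sigma^2/4\}$. Under $W^n(\cdot\mid x_i)$, the variable $s_i''$ has mean $\ell C\to\sigma^2/2$ and variance $\ell V\to\sigma^2$. Thus $W^n(\mathcal B_i\mid x_i)\le16/\sigma^2+o(1)$. Under the same law, $s_i'$ is independent of $s_i''$, has variance $v(1+o(1))$, and has Berry--Esseen error $o(v^{-1/2})$. So the bound \eqref{eq:anti} also holds conditionally on the last $\ell$ outputs. Changing measure as in \eqref{eq:change}, we get
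\[
M_0\,\mu(\cA_i\cap\mathcal B_i)\le\frac{2e^{-u}}{\phi(z)}\Big(\frac{16}{\sigma^2}+o(1)\Big).
\]
Together with \eqref{eq:tail}, this gives
\[
\mu\big(\mathcal B_i\cup\{s_{x_i}>u+\sigma^2/4\}\bigm|\cA_i\big)\le\frac{32}{\phi(z)\sigma^2}+e^{-\sigma^2/4}+o(1).
\]
On the rest of $\cA_i$ we have $u-s_i'=s_i''-(s_{x_i}-u)\in[0,3\sigma^2/4]$, and hence $t_i\in[\sigma/2,5\sigma/4]$. This proves (R).
\end{proof}

\section{Proofs for the AWGN Channel}

Let $f$ be the density of $U_1$. On $(-1,1)$ we have $f(t)=f(0)(1-t^2)^{(n-3)/2}$, and $f(0)\sim\sqrt{n/(2\pi)}$.

\begin{lemma}\label{lem:cap}
Let $\tau\in(0,1)$ satisfy $n\tau^2\to\infty$, and put $h=(1-\tau^2)/(n\tau)$. Then
\[
\Omega(\tau)\sim hf(\tau)\sim\frac{(1-\tau^2)^{(n-1)/2}}{\tau\sqrt{2\pi n}}.
\]
The ratio $\Omega(\tau+hu)/\Omega(\tau)$ tends to $e^{-u}$, locally uniformly in $u\in\mathbb R$. Eventually it is at most $2e^{-3u/4}$ for all $u\ge0$.
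\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:ratio}
\frac{1-(\tau+hu)^2}{1-\tau^2}=1-\frac{2u}n-\frac{u^2(1-\tau^2)}{n\cdot n\tau^2}.
\end{equation}
Thus $f(\tau+hu)/f(\tau)\to e^{-u}$ locally uniformly, and this ratio is at most $e^{-u(n-3)/n}$ for $u\ge0$. All the claims follow by integration.
\end{proof}

The next computation appears in \cite{YKE} for fixed $\eta$. We include a proof because we need uniformity as $\eta\to0$. From here on, implied constants may depend on $p_e$ and $\eta_0$, and we write $a=\sqrt{n\eta}$. Under the hypotheses of Theorem~\ref{thm:awgn}, both $a$ and $n$ tend to infinity.

\begin{lemma}\label{lem:quantile}
Under the hypotheses of Theorem~\ref{thm:awgn}, let $\tau$ be given by \eqref{eq:tau} and put $r=\tau/\sqrt{1-\tau^2}$. Then $r=\sqrt\eta+\cO(n^{-1/2})$, and $-\ln\Omega(\tau)-\gamma$ equals the right side of \eqref{eq:awgn}.
\end{lemma}

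\begin{proof}
We have $\cot\Theta=(a+Z_1)/\chi$, where $\chi=\|(Z_2,\dots,Z_n)\|$. With $\zeta=\chi-\sqrt n$ and $d=r\sqrt n-a$, equation \eqref{eq:tau} becomes $p_e=\E\,\Phi(d+r\zeta)$.

The density of $\zeta$ at $t$ is proportional to $(1+t/\sqrt n)^{n-2}e^{-t\sqrt n-t^2/2}$. For $|t|\le n^{1/6}$ this equals
\[
e^{-t^2}\Big(1+\frac{t^3/3-2t}{\sqrt n}+\cO\Big(\frac{1+t^6}n\Big)\Big).
\]
The remaining range has probability $\cO(1/n)$ by Gaussian concentration. Let $\psi(t)=e^{-t^2}/\sqrt\pi$. The density is then within $\cO(1/n)$, in $L^1$, of $\psi+n^{-1/2}(\frac34\psi'-\frac1{24}\psi''')$. Put $b=\sqrt{1+r^2/2}$. Integration by parts gives
\[
p_e=\Phi(d/b)+\frac{\phi(d/b)}{\sqrt n}\Big(-\frac{3r}{4b}+\frac{r^3}{24b^3}\Big(\frac{d^2}{b^2}-1\Big)\Big)+\cO(1/n).
\]
Since $|r|/b\le\sqrt2$, we first obtain $d/b=-z+\cO(n^{-1/2})$. Hence $r$ and $d$ are bounded and $r=\sqrt\eta+\cO(n^{-1/2})$. It follows that
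\[
b=\sqrt{1+\eta/2}-\tfrac z2\sqrt{\eta/n}+\cO(1/n).
\]
Solving to the next order now gives
\[
d=-z\sqrt{1+\eta/2}+\sqrt{\frac\eta n}\Big(\frac{z^2}2+\frac34-\frac{\eta(z^2-1)}{12(2+\eta)}\Big)+\cO(1/n).
\]
Because $a\to\infty$, we have $r\sim\sqrt\eta$ and $n\tau^2\to\infty$. Lemma~\ref{lem:cap} and a Taylor expansion in $r=\sqrt\eta+d/\sqrt n$ give
\begin{align*}
-\ln\Omega(\tau)&=\frac n2\ln(1+r^2)+\frac12\ln\frac{2\pi n\eta}{(1+\eta)^2}+o(1)\\
&=\kappa+\frac{ad}{1+\eta}+\frac{(1-\eta)d^2}{2(1+\eta)^2}+\frac12\ln\frac{2\pi n\eta}{(1+\eta)^2}+o(1).
\end{align*}
Substituting for $d$ and collecting terms proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:caps}}\label{app:caps}

\begin{proof}
Write the caps as $\cA_i=\{\langle e_i,U\rangle>\tau\}$, with unit vectors $e_i$ and $\Omega(\tau)=p>0$. Since $\sqrt n\,U_1$ is asymptotically standard normal and $p\to0$, we have $\sqrt n\,\tau\to\infty$. Let $h$ be as in Lemma~\ref{lem:cap}, and note that $h/\tau\to0$. Fix $\sigma$ and define an angle $\beta\to0$ by
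\begin{equation}\label{eq:beta}
\sin^2\beta=\frac{\sigma^2h}\tau,\qquad\text{or equivalently}\qquad\frac{\sqrt{1-\tau^2}\,\sin\beta}{\sqrt n}=\sigma h.
\end{equation}
Let $U'$ be uniform on the sphere. Given $U'$, let $N$ be standard Gaussian in its orthogonal complement, and set
\[
U=U'\cos\beta+\frac N{\|N\|}\sin\beta.
\]
Then $(U,U')$ is a uniformly distributed pair of unit vectors at angle $\beta$. In particular, $U$ is uniform and the pair is exchangeable.

We apply Lemma~\ref{lem:local} with $\cF$ generated by $U'$. Put $y_i=\langle e_i,U\rangle$ and $y_i'=\langle e_i,U'\rangle$. Write $e_i=y_i'U'+\sqrt{1-y_i'^2}\,w_i$, where $w_i$ is a unit vector orthogonal to $U'$. Then $\cA_i=\{\Gamma_i>t_i\}$ with
\[
\Gamma_i=\frac{\sqrt n}{\|N\|}\langle w_i,N\rangle,\qquad t_i=\frac{\sqrt n\,(\tau-y_i'\cos\beta)}{\sqrt{1-y_i'^2}\,\sin\beta}.
\]
Given $U'$, the variables $\langle w_i,N\rangle$ are jointly Gaussian with unit variances. The factor $\sqrt n/\|N\|$ tends to $1$ in probability, and its law depends only on $n$. This gives (G).

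For (R), exchangeability gives
\[
y_i'=y_i\cos\beta+\frac{\sqrt{1-y_i^2}\,\sin\beta}{\sqrt n}\,G,
\]
where $G$ is independent of $U$ and asymptotically standard normal. Condition on $\cA_i$. By Lemma~\ref{lem:cap}, $y_i=\tau+hE$, where $E$ is asymptotically exponential with mean $1$. By \eqref{eq:ratio}, any variable $y=\tau+\cO_P(h)$ satisfies $1-y^2=(1-\tau^2)(1+o_P(1))$. Using \eqref{eq:beta}, we obtain $y_i'=\tau+\cO_P(h)$ and
\[
\tau-y_i'\cos\beta=h\big(\sigma^2-E-\sigma G+o_P(1)\big),\qquad\frac{\sqrt{1-y_i'^2}\,\sin\beta}{\sqrt n}=\sigma h\,(1+o_P(1)).
\]
Therefore $t_i=\sigma-G-E/\sigma+o_P(1)$, and its conditional law does not depend on $i$. The limiting probability that $t_i\notin[\sigma/2,2\sigma]$ tends to $0$ as $\sigma\to\infty$. This gives (R).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:awgn}}\label{app:awgn}

\begin{proof}
Let $\tau$ be given by \eqref{eq:tau}, and let $h$ be as in Lemma~\ref{lem:cap}. By Lemma~\ref{lem:quantile}, it suffices to verify the hypotheses of Lemma~\ref{lem:coding} with $M_0=1/\Omega(\tau)$. We take $X$ uniform on the sphere of radius $a$.

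\medskip\noindent\emph{The reference measure.} Define
\[
g(\rho)=\tfrac12\big((\rho-a\tau)^+\big)^2,\qquad w(y)=(2\pi)^{-n/2}\exp\big(-g(\|y\|)-\tfrac12a^2(1-\tau^2)\big).
\]
Let $B=\int w(y)\,dy$ and $\mu(dy)=w(y)\,dy/B$. The score is
\begin{equation}\label{eq:s1}
s_x(y)=-\tfrac12\|y-x\|^2+g(\|y\|)+\tfrac12a^2(1-\tau^2).
\end{equation}
For $\|y\|\ge a\tau$ it simplifies to
\begin{equation}\label{eq:s2}
s_x(y)=\langle x,y\rangle-a\tau\|y\|+\tfrac12(a^2-\|x\|^2).
\end{equation}

We need a lower bound on $\xi=B\,\Omega(\tau)$. In polar coordinates, the density of $\cos\Theta$ at $\tau$ is
\[
f(\tau)\int(2\pi)^{-n/2}\exp\big(-\tfrac12\|y\|^2+a\tau\|y\|-\tfrac12a^2\big)\,dy\le f(\tau)B.
\]
In the notation of Lemma~\ref{lem:quantile}, the same density equals $\frac{dr}{d\tau}\,\E[\chi\,\phi(d+r\zeta)]$. Here the derivative is at least $1$, the numbers $d$ and $r$ are bounded, and $\zeta=\cO_P(1)$. So the density is at least a constant times $\sqrt n$. Since $\xi\sim hf(\tau)B$ and $h\sqrt n\sim1/(a\sqrt{1+\eta})$, we conclude that
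\begin{equation}\label{eq:xi}
1/\xi=\cO(a)=\cO(\sqrt n).
\end{equation}

\noindent\emph{The typical shell.} Let $\rho_0=\sqrt{n(1+\eta)}$ and $\cG=\{y:|\,\|y\|-\rho_0|\le n^{1/4}\}$. If $\|x\|=a$, then $\E\|x+Z\|^2=\rho_0^2$. Gaussian concentration and \eqref{eq:xi} therefore give $W^n(\cG^c\mid x)=o(\xi)$.

Under $\mu$, the radius $\rho=\|Y\|$ has density proportional to $e^{-F(\rho)}$, where $F(\rho)=g(\rho)-(n-1)\ln\rho$. We have $F''\ge\min\{1,(n-1)/a^2\}$, which is bounded below by a constant $c_0>0$. Also $F'(\rho_0)=\cO(1)$, because $\tau=\sqrt{\eta/(1+\eta)}+\cO(n^{-1/2})$. Integration by parts gives
\[
1=\E_\mu[(\rho-\rho_0)F'(\rho)]\ge c_0\,\E_\mu(\rho-\rho_0)^2-|F'(\rho_0)|\,\E_\mu|\rho-\rho_0|.
\]
Hence $\E_\mu(\rho-\rho_0)^2=\cO(1)$, and so $\mu(\cG)\to1$. Finally, $\tau\sim\sqrt{\eta/(1+\eta)}$ implies that, uniformly for $y\in\cG$ and $\rho=\|y\|$,
\begin{equation}\label{eq:shell}
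a\rho h\to1,\qquad\frac{\tau\rho}a\to1,\qquad1-\frac{a\tau}\rho=\frac1{1+\eta}+o(1).
\end{equation}
In particular, \eqref{eq:s2} holds on $\cG$.

\medskip\noindent\emph{Hypotheses (H1) and (H2).} When $Y\in\cG$, we have $T>0$ exactly when $\cos\Theta>\tau$. This proves (H1). For $y\in\cG$, \eqref{eq:s2} gives $\pi_u(y)=\Omega(\tau+u/(a\rho))$. So (H2) follows from \eqref{eq:shell} and Lemma~\ref{lem:cap}.

\medskip\noindent\emph{Hypothesis (H3).} Given $R$, put $u_0=8(1+\eta_0)(R+1)$. Let $\cX_1$ consist of the inputs with $a^2-\|x\|^2\le u_0$, and let $\cX_2$ be the rest of the ball $\|x\|\le a$.

Write $x=\|x\|e$ with $e$ a unit vector, and let $\hat x=ae$. We send $x$ and $\hat x$ with the same noise $Z$, and note that $T_{\hat x}$ has the law of $T$. The event
\[
\mathcal E=\{\langle e,Z\rangle\ge-a/4,\ \hat x+Z\in\cG\}
\]
fails with probability at most $e^{-a^2/32}+o(\xi)=o(\xi)$, by \eqref{eq:xi}. On $\mathcal E$,
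\[
\|\hat x+Z\|^2-\|x+Z\|^2=(a-\|x\|)\big(a+\|x\|+2\langle e,Z\rangle\big)\ge\tfrac12(a^2-\|x\|^2).
\]
By \eqref{eq:s1}, $T_{\hat x}-T_x=g(\|\hat x+Z\|)-g(\|x+Z\|)$. Since $g$ is nondecreasing, this difference is nonnegative on $\mathcal E$, which proves (a).

If $x\in\cX_2$, the two squared norms differ by at least $u_0/2$ on $\mathcal E$. For $t$ within $u_0/2$ of $\|\hat x+Z\|^2$, the derivative of $t\mapsto g(\sqrt t)$ is
\[
\frac12\Big(1-\frac{a\tau}{\sqrt t}\Big)=\frac1{2(1+\eta)}+o(1).
\]
Hence $T_{\hat x}-T_x\ge u_0/(4(1+\eta))-o(1)\ge2R+1$ on $\mathcal E$, which proves (b).

Now let $x\in\cX_1$, so that $0\le a-\|x\|\le u_0/a$. For $y\in\cG$, \eqref{eq:s2} shows that $s_x(y)>u$ exactly when
\[
\frac{\langle e,y\rangle}\rho>\tau+\frac{u+(a-\|x\|)\big(\tau\rho-\frac12(a+\|x\|)\big)}{\|x\|\rho}.
\]
By \eqref{eq:shell}, the right side is $\tau+h(u+o(1))$, uniformly in $x$ and $y$. So on $\cG$, the event $\{\max_is_{x_i}>u\}$ forces $y/\rho$ into one of at most $M$ caps with a common threshold $\tau+h(u-o(1))$. By Lemma~\ref{lem:cap}, each of these caps has measure $(e^{-u}+o(1))/M_0$. The direction $y/\rho$ is uniform under $\mu$, and $\mu(\cG)\to1$. Theorem~\ref{thm:caps} now gives (c).
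\end{proof}

\section{Proof of Corollary~\ref{cor:n}}\label{app:cor}

\begin{proof}
In both cases $C\to0$ and $V/C\to2$, and \eqref{eq:main} holds whenever $\kappa\to\infty$. Fix a real $t$. Let $n$ be the integer nearest to the right side of \eqref{eq:nstar} with $o(1)$ replaced by $t$. Rounding changes $\kappa$ by at most $C=o(1)$. Since $\kappa=L+z\sqrt{LV/C}+\cO(\ln L)$, we have
\[
\sqrt{nV}=\sqrt{LV/C}+z+o(1),\qquad\ln\kappa=\ln L+o(1).
\]
Substituting in \eqref{eq:main} gives $\ln M^*(n,p_e)=L+t+o(1)$. As $M^*(n,p_e)$ is nondecreasing in $n$, we eventually have $n^*\le n$ if $t>0$, and $n^*>n$ if $t<0$.
\end{proof}

\end{document}
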